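\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ev}{ev}
\newcommand{\PSA}{\mathrm{PSA}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fB}{\mathfrak{B}}
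\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sy}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Chen groups of the McCool groups and their relatives]
{Chen groups and resonance varieties of the McCool groups and their relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu and Wang computed the Chen ranks of the upper McCool groups $P\Sigma_n^+$.
We determine the integral Chen groups, in every degree, for a class of groups
generated by partial conjugations. The class contains $P\Sigma_n^+$, the full
McCool groups $P\Sigma_n$, and the pure symmetric automorphism and outer
automorphism groups of all right-angled Artin groups. The Chen groups of
$P\Sigma_n^+$ are torsion-free, whereas those of $P\Sigma_n$ have $2$-torsion in
degree $4$ for $n\ge 4$. The Cohen--Schenck formula for the Chen ranks of
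$P\Sigma_n$, previously known in degrees at least $n(n-1)-1$, holds in all degrees
at least $5$, and this bound is sharp. We also find the degree-one resonance and
characteristic varieties of all these groups in every depth, and we prove the
conjecture of Suciu and Wang on the higher depth resonance schemes of $P\Sigma_n^+$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Groups of partial conjugations}
Let $\alpha_{ij}$ be the automorphism of the free group $F_n$ that conjugates the
$i$-th generator by the $j$-th and fixes the others. These automorphisms generate
the \emph{McCool group} $P\Sigma_n$ \cite{McCool}, and those with $i>j$ generate
the \emph{upper McCool group} $P\Sigma_n^+$. Both groups belong to the following
family.

Let $\Gamma$ be a finite simple graph and $A_\Gamma$ its right-angled Artin group.
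The star $\st(j)$ of a vertex $j$ consists of $j$ and its neighbors. A \emph{block}
of $j$ is the vertex set of a connected component of $\Gamma\setminus\st(j)$, and
$\pi_j$ denotes the set of blocks of $j$. For $B\in\pi_j$, the \emph{partial
conjugation} $\alpha_j^B$ conjugates the vertices of $B$ by $j$ and fixes all other
vertices. Given any set $N$ of vertices, put
\[
G(\Gamma,N)=\langle\, \alpha_j^B \mid j\in N,\ B\in\pi_j \,\rangle\le \Out(A_\Gamma).
\]
Besides $P\Sigma_n$ and $P\Sigma_n^+$, this family contains a McCool group for each
preorder on $\{1,\dots,n\}$, the pure symmetric automorphism groups $\PSA(A_\Gamma)$,
and their outer versions $\PSO(A_\Gamma)$; see \S\ref{subsec:examples}.

\subsection{Chen ranks}
The \emph{Chen groups} of a finitely generated group $G$ are the lower central series
quotients $\gr_q(G/G'')$ of its maximal metabelian quotient \cite{Chen}. Their ranks
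$\theta_q(G)$ are the \emph{Chen ranks}.

Suciu \cite{Su01} conjectured that, for arrangement groups and $q\gg0$, these ranks
can be read off from the first resonance variety. Cohen and Schenck \cite{CSc}
obtained such a formula for $1$-formal groups whose resonance is isotropic, reduced
and projectively disjoint. Using Cohen's description \cite{Cohen} of the resonance of
$P\Sigma_n$, they deduced that
\begin{equation}
\label{eq:CS}
\theta_q(P\Sigma_n)=(q-1)\binom n2+(q^2-1)\binom n3
\end{equation}
for $q\gg 0$. Aprodu, Farkas, Raicu and Suciu \cite{AFRS25} made the general formula
effective, and thereby proved \eqref{eq:CS} for $q\ge n(n-1)-1$. They have since
proved Suciu's conjecture for all arrangements \cite{AFRS26}.

The hypotheses of these theorems fail for $P\Sigma_n^+$ when $n\ge4$. Suciu and Wang
\cite{SW} treated this group by a Gr\"obner basis computation over $\C$, and found that
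\begin{equation}
\label{eq:SW}
\theta_q(P\Sigma_n^+)=\binom{n+1}{4}+\sum_{i=3}^q\binom{n+i-2}{i+1}
\qquad\text{for $q\ge3$.}
\end{equation}

\subsection{The Chen groups of $G(\Gamma,N)$}
\label{subsec:defs}
Our main result extends \eqref{eq:SW} to every group $G(\Gamma,N)$, with no assumption
on the resonance, and it determines the Chen groups themselves. We say that a vertex
$j$ \emph{separates} $k$ from $l$ if $k$ and $l$ lie in different blocks of $j$. The
formula involves the following data, where $J\subseteq N$ and $|J|\ge2$.
\begin{itemize}
\item $\kappa(J)$ is the number of blocks common to all vertices of $J$.
\item $\Gamma_J^*$ is the graph on $J$ in which two vertices are joined if they are
adjacent in $\Gamma$, or if they have a common block that meets $J$. Its number of
components is $c(J)+1$.
\item For $p\ge3$, the set $J$ is a \emph{$p$-fan} if it is covered by disjoint vertex
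sets $B_1,\dots,B_p$, all meeting $J$, such that $B_a$ is a block of every vertex of
$J\setminus B_a$. We put $\tau(J)=1$ if $J$ is a $3$-fan, and $\tau(J)=0$ otherwise.
\item A \emph{frame} is a pair $\sigma=(\{j,k\},\{B,C\})$, where $j,k\in N$ are distinct
and non-adjacent, and $B\ne C$ are common blocks of $j$ and $k$. Let $N_\sigma$ be the set
of all $l\in N$ which lie in one of $B,C$, have the other as a block, and do not
separate $j$ from $k$. Put $\nu(\sigma)=|N_\sigma|$.
\end{itemize}

\begin{theorem}[Theorem \ref{thm:fine} and Corollary \ref{cor:main}]
\label{thm:main}
Let $G=G(\Gamma,N)$, and let $\varphi$ be the number of $4$-fans with four elements.
The Chen groups $\gr_q(G/G'')$ are free abelian for $q\ne4$, and the torsion subgroup of
$\gr_4(G/G'')$ is $(\Z/2)^{\varphi}$. The Chen ranks are
$\theta_1=\sum_{j\in N}\max(|\pi_j|-1,0)$, $\theta_2=\sum_{|J|=2}\kappa(J)c(J)$, and
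\begin{equation}
\label{eq:main}
\theta_q=\sum_{J}\big(\kappa(J)c(J)+2\tau(J)\big)\binom{q-1}{|J|-1}
+\sum_{\sigma}\binom{\nu(\sigma)+q-3}{q-2}+\varepsilon_q
\end{equation}
for $q\ge3$. Here $\varepsilon_3=2\sum_{|J|=3}\tau(J)\kappa(J)$, $\varepsilon_4=3\varphi$,
and $\varepsilon_q=0$ for $q\ge5$.
\end{theorem}

In particular, $\theta_q$ is a polynomial in $q$ for $q\ge5$, however large the graph is.
For the two classical families, the theorem reads as follows.

\begin{corollary}[Corollaries \ref{cor:poset} and \ref{cor:full}]
\label{cor:intro}
\
\begin{enumerate}
\item The Chen groups of $P\Sigma_n^+$ are free abelian, of rank
$\binom{n+q-1}{q+1}-\binom n2+\binom n4$ in each degree $q\ge3$.
\item Formula \eqref{eq:CS} holds for $q=2$ and for all $q\ge5$. The Chen ranks of
$P\Sigma_n$ exceed its right-hand side by $2(n-2)\binom n3$ for $q=3$, and by
$3\binom n4$ for $q=4$. The only torsion in the Chen groups of $P\Sigma_n$ is
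$(\Z/2)^{\binom n4}$, in degree $4$.
\end{enumerate}
\end{corollary}

The rank in part (1) equals \eqref{eq:SW}. The torsion in part (2) has no counterpart
for the pure braid groups, whose Chen groups are free abelian \cite{CS95}.

\subsection{Resonance in higher depth}
Let $\kk$ be a field. The \emph{resonance variety} $\cR_d(G)$ is the set of
$a\in H^1(G;\kk)$ for which the complex $(H^*(G;\kk),a\cup\,)$ has first cohomology of
dimension at least $d$. The \emph{characteristic variety} $\cV_d(G)$ is the set of
characters $\rho\colon G\to\kk^*$ with $\dim H^1(G;\kk_\rho)\ge d$. Theorem
\ref{thm:jump} describes all these sets for $G=G(\Gamma,N)$.

Suciu and Wang determined $\cR_1(P\Sigma_n^+)$ and its scheme structure. For $d\ge2$,
they conjectured in \cite[\S8.4]{SW} that $\cR_d(P\Sigma_n^+)$ is a certain union of
coordinate lines, and that it is reduced. The scheme structure here is defined by the
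annihilator of $\bigwedge^d\fB_n$, where $\fB_n$ is the infinitesimal Alexander
invariant. They checked the conjecture for $n\le5$ and for $(n,d)=(6,2)$. We prove it in
general. Let $L'_{ij}\subset H^1(P\Sigma_n^+;\kk)$ be the line of classes that vanish on
all generators other than $\alpha_{ij}$.

\begin{theorem}[Corollary \ref{cor:upperjump} and Theorem \ref{thm:reduced}]
\label{thm:introres}
For $2\le d\le\binom n2$, and over any field,
\[
\cR_d(P\Sigma_n^+)=\{0\}\cup\bigcup_{d<j<i\le n}L'_{ij}.
\]
Over an algebraically closed field of characteristic different from $2$, the
annihilator of $\bigwedge^d\fB_n$ is a radical ideal for every $d\ge2$.
\end{theorem}

\subsection{Method and earlier ideas}
We grade the holonomy Lie ring by the conjugating vertices, and compute the
infinitesimal Alexander invariant over $\Z$, one multidegree at a time. Papadima and
Suciu used a fine grading in this way for right-angled Artin groups \cite{PS06}, and
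the link between this module and the Chen ranks is also due to them \cite{PS04}. We use
the presentation of $\PSA(A_\Gamma)$ given by Toinet \cite{Toinet} and Koban--Piggott
\cite{KP}, in the form stated by Day and Wade \cite{DW18}. Coning off subgraphs, as in
Example \ref{ex:preorder}, is a device from \cite{DW19}. The exponential map in
Proposition \ref{prop:compare} is modeled on the proof of $1$-formality of the McCool
groups by Berceanu and Papadima \cite{BP}, which Mart\'inez-P\'erez and Mendon\c{c}a
extended to $\PSA(A_\Gamma)$ and $\PSO(A_\Gamma)$ \cite{MM}. No step relies on a
computer calculation.

\section{Groups of partial conjugations}
\label{sec:groups}

This section records the properties of blocks that we need, gives a presentation of
$G(\Gamma,N)$, and identifies the McCool groups as members of the family.

\subsection{Blocks}
For $k\notin\st(j)$, write $[k]_j$ for the block of $j$ that contains $k$. The first
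part of the next lemma is well known; see \cite[Lemma 2.1]{DW18}.

\begin{lemma}
\label{lem:blocks}
\
\begin{enumerate}
\item If $k\notin\st(j)$ and $B\in\pi_j$ does not contain $k$, then $B\in\pi_k$ or
$B\subseteq[j]_k$.
\item If $j$ separates $k$ from $l$, and $k$ separates $j$ from $l$, then $[l]_j=[l]_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No vertex of $B$ is adjacent to $k$, so $B$ lies in a block $B'$ of $k$. If
$j\notin B'$, then by symmetry $B'$ lies in a block of $j$, and so $B'=B$.

(2) Apply (1) to $B=[l]_j$, which is not contained in $[j]_k$.
\end{proof}

\subsection{A presentation}
For $j\in N$, let $\fa_j$ be the free abelian group on symbols $x_j^B$ ($B\in\pi_j$)
modulo the relation $\sum_B x_j^B=0$. We refer to the $x_j^B$ as \emph{variables}. For
$j\ne k$, call $(x_j^B,x_k^C)$ a \emph{commuting pair} if $j$ and $k$ are adjacent, or if
\begin{equation}
\label{eq:pair}
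B\ne C,\qquad k\notin B,\qquad j\notin C.
\end{equation}

\begin{prop}
\label{prop:pres}
The assignment $x_j^B\mapsto\alpha_j^B$ identifies $G(\Gamma,N)$ with the quotient of the
free product of the groups $\fa_j$, $j\in N$, by the commutators of all commuting pairs.
\end{prop}

\begin{proof}
Suppose first that $N$ contains all vertices, so that the group is $\PSO(A_\Gamma)$. By
\cite{Toinet,KP}, see \cite[\S2.4]{DW18}, this group is presented by the generators
$\alpha_j^B$ and the following relations:
\begin{itemize}
\item $\prod_B\alpha_j^B=1$, and $[\alpha_j^B,\alpha_k^C]=1$ for $k\in\st(j)$;
\item $[\alpha_j^B,\alpha_k^C]=1$ if $B\cap C=\emptyset$, $k\notin B$ and $j\notin C$;
\item $[\alpha_j^B,\alpha_k^C]=1$ if $\{k\}\cup C\subseteq B$;
\item $[\alpha_j^{B}\alpha_j^{C},\alpha_k^C]=1$ if $k\in B$ and $C\in\pi_j\cap\pi_k$.
\end{itemize}
By Lemma \ref{lem:blocks}(1), for non-adjacent $j\neq k$ the condition in the second item is
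equivalent to \eqref{eq:pair}. In the last two items, the first entry of the commutator
is the inverse of a product of elements $\alpha_j^D$ with $D\ne C$ and $k\notin D$.
Hence those relations are redundant.

For general $N$, let $H$ be the group defined in the statement. It maps onto
$G(\Gamma,N)\le\PSO(A_\Gamma)$. Killing $\fa_j$ for all $j\notin N$ gives a left inverse
$\PSO(A_\Gamma)\to H$, so this map is injective.
\end{proof}

\subsection{Examples}
\label{subsec:examples}

\begin{example}
\label{ex:preorder}
For a preorder $\preceq$ on $N=\{1,\dots,n\}$, let $P\Sigma_{\preceq}\le\Aut(F_n)$ be
generated by the $\alpha_{ij}$ with $i\succeq j$ and $i\ne j$. The usual order gives
$P\Sigma_n^+$. The preorder in which all elements are equivalent gives $P\Sigma_n$.

Let $\Gamma$ have vertices $0,1,\dots,n,v_1,\dots,v_n$, where $v_h$ is joined to $0$ and
to all $i\preceq h$. The blocks of $j\in N$ are the singletons $\{i\}$ with $i\succeq j$,
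$i\ne j$, and one more block $R_j$, which contains $0$. Moreover, $R_j=R_k$ only if $j$
and $k$ are equivalent.

The automorphisms $\alpha_j^{\{i\}}$ with $i\in N$ fix $0,v_1,\dots,v_n$ and restrict to
the $\alpha_{ij}$ on $F_n=\langle N\rangle$. They therefore generate a copy of
$P\Sigma_\preceq$ in $\Aut(A_\Gamma)$, which maps onto $G(\Gamma,N)$. Suppose that
conjugation by $g$ lies in this copy. It fixes $0$, so the image of $g$ under the
retraction onto the free group $\langle 0,\dots,n\rangle$ is a power of the generator $0$.
Retracting further onto $F_n$, we see that the automorphism is the identity on $F_n$,
hence trivial. Thus $G(\Gamma,N)\cong P\Sigma_\preceq$.
\end{example}

\begin{example}
Let $V$ be the vertex set of $\Gamma$. Then $G(\Gamma,V)=\PSO(A_\Gamma)$. If we add an
isolated vertex $0$, then $G(\Gamma\sqcup\{0\},V)\cong\PSA(A_\Gamma)$, since an inner
automorphism of $A_\Gamma*\Z$ that fixes $0$ and preserves $A_\Gamma$ is trivial.
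\end{example}

\section{The infinitesimal Alexander invariant}
\label{sec:alex}

From now on, $G=G(\Gamma,N)$. We introduce an integral form of the infinitesimal
Alexander invariant of $G$, present each of its multigraded pieces, and compare it with
the Chen groups.

\subsection{The holonomy Lie ring}
Let $\fa=\bigoplus_{j\in N}\fa_j=H_1(G;\Z)$ and $S=\Sym(\fa)$. Let $\fh$ be the Lie ring
generated by $\fa$, with relations $[\fa_j,\fa_j]=0$ and $[x,y]=0$ for all commuting
pairs $(x,y)$. By Proposition \ref{prop:pres}, $\fh\otimes\C$ is the holonomy Lie algebra
of $G$. The \emph{infinitesimal Alexander invariant} is the $S$-module $\fB=\fh'/\fh''$,
on which $\fa$ acts by the bracket.

We give $\fa_j$ the degree $\one_j\in\Z^N$, the $j$-th unit vector. This makes $S$, $\fh$
and $\fB$ multigraded. The total degree of $\bd=(d_j)$ is $|\bd|=\sum d_j$, so $\fB$ is
generated in total degree $2$.

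For $B\in\pi_j\cap\pi_k$, put $r^B_{jk}=[x_j^B,x_k^B]$. Let $B\in\pi_j$, $k\in N\setminus B$
and $C\in\pi_k$. The defining relations, together with $\sum_D x_k^D=0$, give
\begin{equation}
\label{eq:bracket}
[x_k^C,x_j^B]=
\begin{cases}
\phantom{-}r^B_{kj}&\text{if $C=B$,}\\
-r^B_{kj}&\text{if $B\in\pi_k$ and $j\in C$,}\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:rules}
\
\begin{enumerate}
\item \label{r1} The group $[\fa_j,\fa_k]$ is spanned by the $r^B_{jk}$. If $k\notin B$ and
$B\notin\pi_k$, then $x_j^B$ commutes with $\fa_k$.
\item \label{r2} Let $I\subseteq N$ be disjoint from $B$. The subring generated by the
$x_i^B$ with $i\in I$ and $B\in\pi_i$ is normalized by $\fa_k$ for each $k\in I$.
\item \label{r3} Let $B\ne C$ be common blocks of $j\ne k$, and let $l\in N$ have $B$ as a
block. In $\fB$, we have $x_l^B r^C_{jk}=0$ if $l\notin C$, and
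$x_l^B(r^B_{jk}+r^C_{jk})=0$ if $l\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:bracket}. In (3), if $l\notin C$, then $x_l^B$
commutes with $x_j^C$ and $x_k^C$. If $l\in C$, then $x_l^B$ commutes with $x_j^B+x_j^C$
and with $x_k^B+x_k^C$, and the bracket of these two elements is $r^B_{jk}+r^C_{jk}$.
\end{proof}

\subsection{A presentation by symbols}
For $j\ne k$, let $I_{jk}\subset S$ be the ideal generated by the products $xy$ of
commuting pairs with $x\in\fa_j$ and $y\in\fa_k$. Using formal symbols $e_j$ of degree $0$,
define a multigraded $S$-module
\[
\cA=\Big(\bigoplus_{j\in N}e_j\,\fa_jS\Big)\Big/\sum_{j\ne k}(e_k-e_j)I_{jk}.
\]
If $\bd$ has support $J$, $f\in S_\bd$ and $j,k\in J$, we call
$\sy{f}{jk}=(e_k-e_j)f\in\cA_\bd$ a \emph{symbol}. Clearly,
$\sy{f}{jk}=\sy{f}{jl}+\sy{f}{lk}$.

\begin{lemma}
\label{lem:symbols}
There is an injective $S$-linear map $\fB\to\cA$ that takes $g\cdot[x,y]$ to
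$\sy{gxy}{jk}$, for $x\in\fa_j$ and $y\in\fa_k$. It identifies $\fB_\bd$ with
\[
\Big\{\sum_{j\in J}e_jf_j\ \Big|\ f_j\in S_\bd,\ \sum_j f_j=0\Big\}\Big/
\sum_{j\ne k\in J}(e_k-e_j)(I_{jk})_\bd .
\]
\end{lemma}

\begin{proof}
The assignment $x\mapsto(e_jx,x)$, for $x\in\fa_j$, defines a homomorphism from $\fh$ to
the metabelian Lie ring $\cA\rtimes\fa$. This gives the map.

To invert it, fix $j\ne k$ in $J$. The Jacobi identity shows that $x'[x,y]=x[x',y]$ for
$x,x'\in\fa_j$, and likewise for $\fa_k$. So $gxy\mapsto g\cdot[x,y]$ is a well-defined map
$\beta_{jk}\colon S_\bd\to\fB_\bd$. It vanishes on $(I_{jk})_\bd$, and the Jacobi identity
gives $\beta_{jk}=\beta_{jl}+\beta_{lk}$. Hence $\sy{f}{jk}\mapsto\beta_{jk}(f)$ is the
inverse.
\end{proof}

\subsection{Comparison with the Chen groups}
The Lie ring $\gr(G/G'')$ is metabelian, is generated by $\fa$, and satisfies the
relations of $\fh$. So there is a surjection $\eta\colon\fB\to\gr_{\ge2}(G/G'')$. Call
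$\bd$ \emph{squarefree} if $d_j\le1$ for all $j$.

\begin{prop}
\label{prop:compare}
If $\fB_\bd$ is torsion-free whenever $\bd$ is not squarefree, then $\eta$ is an
isomorphism.
\end{prop}

\begin{proof}
We consider two pairs $(R,M)$ of a ring and a module. In the first, $R$ and $M$ are the
degree completions of $S\otimes\Q$ and $\cA\otimes\Q$. In the second, they are the
quotients of $S$ and $\cA$ by all components that are not squarefree. In both cases
$\exp x\in R^\times$ is defined for $x\in\fa_j$; in the second it equals $1+x$.

The map $x\mapsto(e_j(\exp x-1),\exp x)$ is a homomorphism $\fa_j\to M\rtimes R^\times$.
For $x\in\fa_j$ and $y\in\fa_k$, the commutator of the images is
\[
\big((e_k-e_j)(\exp x-1)(\exp y-1),\,1\big),
\]
which is trivial when $(x,y)$ is a commuting pair. We obtain a homomorphism
$G/G''\to M\rtimes R^\times$.

Since $[(m,s),(m',1)]=((s-1)m',1)$, the $q$-th term of the lower central series maps into
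$M_{\ge q}$ for $q\ge2$. Evaluating on iterated commutators of generators shows that the
composite $\fB_q\to\gr_q(G/G'')\to M_q$ is the map induced by the inclusion
$\fB\subset\cA$. Thus an element of $\ker\eta$ is torsion, and its squarefree components
vanish. By hypothesis, it is zero.
\end{proof}

\subsection{The multigraded pieces}
Let $\bd$ have support $J$. If $|J|\le1$, then $\fB_\bd=0$. A frame
$\sigma=(\{j,k\},\{B,C\})$ is \emph{active} in degree $\bd$ if
\[
d_j=d_k=1\qquad\text{and}\qquad\emptyset\ne J\setminus\{j,k\}\subseteq N_\sigma.
\]
Let $s(\bd)$ be the number of active frames. The next three sections prove the
following result.

\begin{theorem}
\label{thm:fine}
Let $\bd$ have support $J$, with $|J|\ge2$.
\begin{enumerate}
\item If $J$ is a $3$-fan and $|\bd|=3$, then $\fB_\bd\cong\Z^{2\kappa(J)+2}$.
\item If $J$ is a $4$-fan and $|\bd|=4$, then $\fB_\bd\cong\Z^3\oplus\Z/2$.
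\item In all other cases, $\fB_\bd$ is free abelian of rank
$\kappa(J)c(J)+2\tau(J)+s(\bd)$.
\end{enumerate}
\end{theorem}

\section{Generators for the multigraded pieces}
\label{sec:upper}

We fix $\bd$ with support $J$, where $|J|\ge2$, and bound the number of generators of
$\fB_\bd$. The letter $g$ always denotes a product of variables whose degree puts the
element under discussion in $\fB_\bd$.

\subsection{Full blocks and fans}
Let $B$ be a block of some vertex of $J$. Call $B$ \emph{outer} if $B\cap J=\emptyset$, and
\emph{inner} otherwise. Call it \emph{full} if it is a block of every vertex of
$J\setminus B$. There are $\kappa(J)$ full outer blocks.

\begin{lemma}
\label{lem:full}
Each symbol $\sy{f}{jk}\in\fB_\bd$ is an integer combination of elements $g\,r^B_{jk}$
with $B$ full.
\end{lemma}

\begin{proof}
If $B$ is not full, pick $l\in J\setminus B$ with $B\notin\pi_l$. Then $g$ has a factor in
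$\fa_l$, which kills $r^B_{jk}$ by Lemma \ref{lem:rules}\eqref{r1}.
\end{proof}

Suppose $J$ is a fan with blocks $B_1,\dots,B_p$, and call $J_a=J\cap B_a$ its
\emph{parts}. An inner block of $j\in J_a$ other than the $B_b$ is called \emph{small}.

\begin{lemma}
\label{lem:fan}
Let $J$ be a $p$-fan.
\begin{enumerate}
\item If $D$ is a small block of $j\in J_a$, then $x_j^D$ commutes with $\fa_k$ for all
$k\in J\setminus J_a$. The $B_a$ are the only full inner blocks; in particular, they are
determined by $J$.
\item We have $c(J)=0$. The two vertices of an active frame lie in the same part, and
there are no active frames if $p\ge4$ or $|\bd|=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The block $D$ meets $J$ only in $J_a$, so $k\notin D$. The only block of $k$ that
meets $J_a$ is $B_a$, which contains $j$, so $D\notin\pi_k$. Thus $D$ is not full, and
Lemma \ref{lem:rules}\eqref{r1} applies.

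(2) Two vertices in different parts have a third $B_a$ as a common block, and are
separated by any vertex of that third part. So $\Gamma_J^*$ is connected, and the two
vertices $j,k$ of an active frame lie in one part. This is impossible if $|\bd|=3$. It is
also impossible if $p\ge4$, since $J\setminus\{j,k\}$ would then meet three blocks of $j$.
\end{proof}

\subsection{Outer blocks}
For an outer block $B$, let $E_B\subseteq\fB_\bd$ be spanned by the symbols $\sy{f}{jk}$
with $f$ divisible by some variable $x_l^B$. Put $E=\sum_BE_B$. Let $s_B$ be the number of
active frames that have $B$ as one of their blocks.

\begin{lemma}
\label{lem:outer}
If $B$ is not full, then $E_B=0$. If $B$ is full, then $E_B$ can be generated by
$c(J)+s_B$ elements, unless $J$ is a $3$-fan and $|\bd|=3$; in that case two elements
suffice.
\end{lemma}

\begin{proof}
Writing $\sy{f}{jk}=\sy{f}{jl}+\sy{f}{lk}$, we see that $E_B$ is spanned by elements
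$g\cdot[y,x_l^B]$. By Lemma \ref{lem:rules}\eqref{r2}, these come from the subring
generated by the $x_i^B$ with $i\in J$. That subring is zero in degree $\bd$ unless $B$ is
full. If $B$ is full, it follows that $E_B$ is spanned by the symbols
\[
\xi_{jk}=\sy{\xi_B}{jk},\qquad\text{where }\ \xi_B=\prod_{i\in J}(x_i^B)^{d_i}.
\]
This settles the exceptional case, in which $|J|=3$. In general, $E_B$ is generated by
$c(J)$ elements modulo the $\xi_{jk}$ for which $jk$ is an edge of $\Gamma_J^*$. It remains
to show that such a $\xi_{jk}$ vanishes, unless $\{j,k\}$ is the vertex pair of an active
frame involving $B$.

If $j$ and $k$ are adjacent, then $\xi_{jk}=0$. Otherwise they have a common block $C$
containing some $l\in J$. For any $m\in J\setminus C$, Lemma \ref{lem:rules}\eqref{r3} gives
$x_m^Bx_l^Br^B_{jk}=-x_l^Bx_m^Br^C_{jk}=0$. Therefore
\begin{equation}
\label{eq:crit}
\xi_{jk}=0\quad\text{if the support of $\bd-\one_j-\one_k$ is not contained in $C$.}
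\end{equation}
We may thus assume that $d_j=d_k=1$ and $J\setminus\{j,k\}\subseteq C$. If no vertex of $J$
separates $j$ from $k$, then $(\{j,k\},\{B,C\})$ is an active frame.

Suppose instead that $l\in J\cap C$ separates $j$ from $k$. Both $j$ and $k$ separate $l$
from the other one, so Lemma \ref{lem:blocks}(2) gives $[k]_j=[k]_l$ and $[j]_k=[j]_l$. If
$|\bd|=3$, these two blocks and $C$ make $J$ a $3$-fan. If $|\bd|\ge4$, the support of
$\bd-\one_j-\one_l$ meets $C$, so it is not contained in the common block $[k]_j$ of $j$
and $l$. Then $\xi_{jl}=0$ by \eqref{eq:crit}. Likewise $\xi_{kl}=0$, and so $\xi_{jk}=0$.
\end{proof}

\subsection{Inner blocks}
We turn to $\fB_\bd/E$, in which all variables of outer blocks may be set to zero.

\begin{lemma}
\label{lem:inner}
If $\fB_\bd\ne E$, then $J$ is a fan.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:full}, some element $g\,r^B_{jk}=\sy{f}{jk}$ with $B$ full and inner is
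not in $E$. Pick $l_0\in J\cap B$. One of $\sy{f}{jl_0}$ and $\sy{f}{l_0k}$, say the
second, is not in $E$. By Lemma \ref{lem:full} again, $l_0$ and $k$ have a common full
inner block $C$. The blocks $B$ and $C$ of $k$ are distinct, hence disjoint, and the set
$J_0=J\setminus(B\cup C)$ contains $k$.

Let $i\in J_0$, $l\in J\cap B$ and $m\in J\cap C$. Since $C\in\pi_l$ and $B\in\pi_m$, the
vertex $l$ separates $i$ from $m$, and $m$ separates $i$ from $l$. By Lemma
\ref{lem:blocks}(2), the block $Z_i:=[i]_l=[i]_m$ does not depend on $l$ and $m$. It is
disjoint from $B$ and $C$, and two such blocks are equal or disjoint.

Now let $i'\in J_0\setminus Z_i$. Then $l$ separates $i'$ from $i$. Also, $i'$ separates
$l$ from $i$, because $B\in\pi_{i'}$. Hence $[i]_{i'}=[i]_l=Z_i$. So each $Z_i$ is full,
and $B$, $C$ and the $Z_i$ exhibit $J$ as a fan.
\end{proof}

\begin{lemma}
\label{lem:three}
If $J$ is a $3$-fan, then $\fB_\bd/E$ can be generated by $2+s_0$ elements, where $s_0$ is
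the number of active frames with two inner blocks.
\end{lemma}

\begin{proof}
We compute modulo $E$. Let $T$ be the span of the symbols $\sy{f}{jk}$ with $j,k$ in the
same part. If $f$ is divisible by the variable of a small block of $j\in J_a$, then
$\sy{f}{jk}=0$ for all $k\notin J_a$, by Lemma \ref{lem:fan}(1). All symbols of such an $f$
therefore lie in $T$. Modulo the variables of small and outer blocks, each $\fa_j$ is
cyclic. So $\fB_\bd/(E+T)$ is generated by two elements.

By Lemmas \ref{lem:full} and \ref{lem:fan}(1), $T$ is spanned by the elements
$g\,r^{B_b}_{jk}$ with $j,k\in J_a$ and $b\ne a$. Take $a=1$. The sum
$x_j^{B_2}+x_j^{B_3}$ is minus the sum of the variables of the small blocks of $j$, and the
same holds for $k$. Since $g$ has a factor in some $\fa_l$ with $l\in J_2$, Lemma
\ref{lem:fan}(1) gives
\begin{equation}
\label{eq:swap}
g\,r^{B_2}_{jk}=-g\,r^{B_3}_{jk}\qquad\text{for all $j,k\in J_1$.}
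\end{equation}

Suppose $g=g'y$, with $y\in\fa_m$ and $m\in J_1$. By Lemma \ref{lem:rules}\eqref{r2},
$y\,r^{B_3}_{jk}$ is a combination of elements $x_i^{B_3}r^{B_3}_{j'k'}$ with
$i,j',k'\in J_1$. By \eqref{eq:swap} and Lemma \ref{lem:rules}\eqref{r3},
\[
g'x_i^{B_3}r^{B_3}_{j'k'}=-g'x_i^{B_3}r^{B_2}_{j'k'}=0 .
\]
So $J_1$ contributes to $T$ only if $J_1=\{j,k\}$, the vertices $j,k$ are non-adjacent, and
$d_j=d_k=1$. In that case $(\{j,k\},\{B_2,B_3\})$ is an active frame. The variables of
small blocks of vertices in $J_2\cup J_3$ kill $r^{B_3}_{jk}$, so the contribution is
cyclic. The same argument applies to $J_2$ and $J_3$.
\end{proof}

An active frame has at most one outer block, so $s_0+\sum_Bs_B\le s(\bd)$. The three
lemmas combine as follows.

\begin{prop}
\label{prop:upper}
If $J$ is a $3$-fan and $|\bd|=3$, then $\fB_\bd$ is generated by $2\kappa(J)+2$ elements.
Otherwise, if $J$ is not a $p$-fan with $p\ge4$, then $\fB_\bd$ is generated by
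$\kappa(J)c(J)+2\tau(J)+s(\bd)$ elements.
\end{prop}

\section{Fans with at least four parts}
\label{sec:four}

We now compute $\fB_\bd$ when $J$ is a $p$-fan with $p\ge4$. By Lemmas \ref{lem:fan}(2)
and \ref{lem:outer}, we have $E=0$ in this case.

\subsection{Total degree four}
Let $J=\{1,2,3,4\}$, with $i\in B_i$, and let $\bd=\one_1+\dots+\one_4$. We label the
variable $x_j^{B_i}$ by $a_j$, $b_j$ or $c_j$, according to whether the pair $ij$ belongs
to the matching $12|34$, $13|24$ or $14|23$. Since $E=0$, we may discard the outer
variables, and then $a_j=-b_j-c_j$. The words of length four in $b,c$ form a basis of
$S_\bd$; for instance, $cbbb$ stands for $c_1b_2b_3b_4$.

\begin{prop}
\label{prop:four}
The group $\fB_\bd$ is generated by
\[
P_1=(e_1-e_2)\,cbbb,\quad Q_2=(e_2-e_1)\,cbcc,\quad Q_4=(e_4-e_1)\,cccb,\quad
R'=(e_4-e_1)\,ccbb,
\]
subject to the single relation $2(Q_4-Q_2)=0$. Hence $\fB_\bd\cong\Z^3\oplus\Z/2$.
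\end{prop}

\begin{proof}
We use Lemma \ref{lem:symbols}. The ideal $I_{jk}$ is generated by
\[
\begin{array}{lll}
b_jb_k\ \text{ and }\ c_jc_k &&\text{for $jk=12,\,34$;}\\[2pt]
c_jc_k\ \text{ and }\ b_jb_k+b_jc_k+c_jb_k&&\text{for $jk=13,\,24$;}\\[2pt]
b_jb_k\ \text{ and }\ c_jc_k+b_jc_k+c_jb_k&&\text{for $jk=14,\,23$.}
\end{array}
\]
The relations coming from the monomials identify some of the $e_j$, separately for each
word. They kill the constant words, and leave a free abelian group on the following $18$
elements.
\begin{itemize}
\item For the word $f$ with a single $c$, in position $i$, the element $P_i=(e_i-e_j)f$,
which does not depend on $j\ne i$. Similarly, $Q_i$ for the word with a single $b$.
\item For $bbcc$ and $ccbb$, where $e_1=e_2$ and $e_3=e_4$, the elements
$R=(e_1-e_3)\,bbcc$ and $R'=(e_3-e_1)\,ccbb$.
\item For $bcbc$, where $e_2=e_4$, the elements $X_i=(e_i-e_2)\,bcbc$ with $i=1,3$. For
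$cbcb$, where $e_1=e_3$, the elements $X_i=(e_i-e_1)\,cbcb$ with $i=2,4$.
\item For $cbbc$, where $e_2=e_3$, the elements $Y_i=(e_i-e_2)\,cbbc$ with $i=1,4$. For
$bccb$, where $e_1=e_4$, the elements $Y_i=(e_i-e_1)\,bccb$ with $i=2,3$.
\end{itemize}
The four trinomials give $16$ more relations. In the table, the row is the pair $jk$, and
the column lists the letters in the two other positions, from left to right.
\[
\begin{array}{c|cccc}
 & bb & cc & bc & cb\\ \hline
13 & P_1=P_3 & X_1-X_3=Q_3-Q_1 & Y_1=-R & Y_3=-R'\\
24 & P_2=P_4 & X_2-X_4=Q_4-Q_2 & Y_2=-R & Y_4=-R'\\
14 & Y_1-Y_4=P_4-P_1 & Q_1=Q_4 & X_4=R & X_1=R'\\
23 & Y_2-Y_3=P_3-P_2 & Q_2=Q_3 & X_3=R & X_2=R'
\end{array}
\]
For example, the entry in row $13$ and column $bc$ comes from
$(e_1-e_3)(bbbc+bbcc+cbbc)=0+R+Y_1$. The twelve short relations eliminate the $X_i$, the
$Y_i$, and $P_3,P_4,Q_1,Q_3$. The other four become
\[
R-R'=Q_4-Q_2=Q_2-Q_4=P_1-P_2=P_2-P_1 .
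\]
Eliminating $R$ and $P_2$ gives the stated presentation.
\end{proof}

\subsection{Higher degrees}

\begin{prop}
\label{prop:vanish}
If $J$ is a $p$-fan with $p\ge4$, and $|\bd|\ge5$, then $\fB_\bd=0$.
\end{prop}

\begin{proof}
The group $\fB_\bd$ is spanned by symbols $\sy{f}{jk}$ with $j$ and $k$ in different
parts. Choosing vertices in two further parts, we see that each such symbol lies in
$S\cdot\fB_{\bd_0}$, where $\bd_0=\one_1+\dots+\one_4$ for some vertices $1,\dots,4$ in
distinct parts, say $i\in B_i$. It suffices to prove that $x_m^D\,\fB_{\bd_0}=0$ for all
$m\in J$ and $D\in\pi_m$.

The set $\{1,2,3,4,m\}$ is a fan with at least four parts, so $E=0$ in degree
$\bd_0+\one_m$. This proves the claim when $D$ is disjoint from $\{1,2,3,4\}$.

Next, let $D$ be one of $B_1,\dots,B_4$. After renumbering, we may assume that $D=B_3$ and
$m\notin B_2\cup B_4$. By \eqref{eq:pair}, $x_m^{B_3}$ commutes with $c_1=x_1^{B_4}$,
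$b_2=x_2^{B_4}$ and $b_4=x_4^{B_2}$. Each of the four generators in Proposition
\ref{prop:four} is a multiple of $[c_1,b_2]$ or of $[c_1,b_4]$, so it is killed by
$x_m^{B_3}$.

At most one block of $m$ is left, namely $[i]_m$ when $m\in B_i$. The relation
$\sum_Dx_m^D=0$ takes care of it.
\end{proof}

\section{The Chen groups}
\label{sec:chen}

In this section we show that the bounds of Proposition \ref{prop:upper} are attained,
deduce Theorem \ref{thm:main}, and specialize it to the McCool groups.

\subsection{Resonant pairs}
Let $j\ne k$, and let $p_j$ and $p_k$ be nontrivial homomorphisms from $\fa_j$ and $\fa_k$
to abelian groups. Call the pair $(p_j,p_k)$ \emph{resonant} if $j$ and $k$ are
non-adjacent and have a common block $B$ with the following property: $p_j$ is trivial on
$x_j^C$ for all $C\ne B,[k]_j$, and $p_k$ is trivial on $x_k^C$ for all $C\ne B,[j]_k$.

\begin{lemma}
\label{lem:resonant}
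The pair $(p_j,p_k)$ is resonant if and only if, for every commuting pair $(x,y)$ with
$x\in\fa_j$ and $y\in\fa_k$, one of $p_j(x)$ and $p_k(y)$ is trivial.
\end{lemma}

\begin{proof}
If $j$ and $k$ are adjacent, both conditions fail. Otherwise the $x_j^C$ with
$C\ne[k]_j$ form a basis of $\fa_j$, and similarly for $\fa_k$. The supports of $p_j$ and
$p_k$ in these bases are nonempty sets of blocks. By \eqref{eq:pair}, the second condition
says that both supports equal the same singleton $\{B\}$.
\end{proof}

\subsection{Cutting the graph $\Gamma_J^*$}

\begin{lemma}
\label{lem:cuts}
There are $c(J)$ nonempty proper subsets $U\subset J$ with the following properties.
\begin{enumerate}
\item Each $U$ is a union of components of $\Gamma^*_J$.
\item The indicator functions of these sets are linearly independent modulo constants.
\item For each $j\in J$, the one of $U$ and $J\setminus U$ that does not contain $j$ lies
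in a single block of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j$ and $l$ lie in different components of $\Gamma_J^*$, they are non-adjacent and have
no common inner block. By Lemma \ref{lem:blocks}(1),
\begin{equation}
\label{eq:sub}
\text{every inner block of $j$ not containing $l$ is contained in $[j]_l$.}
\end{equation}

We first show that a component $K$ lies in a single block of any $j\in J\setminus K$. Let
$kl$ be an edge of $K$. If $k$ and $l$ are adjacent in $\Gamma$, then $[k]_j=[l]_j$.
Otherwise they have a common inner block $C$. If $j\notin C$, then \eqref{eq:sub} puts $C$
inside both $[k]_j$ and $[l]_j$, so these blocks agree. If $j\in C$ and $[k]_j\ne[l]_j$,
then \eqref{eq:sub} gives $l\in[l]_j\subseteq[j]_k=C$, which is absurd.

Fix $o\in J$. For each component $K$ not containing $o$, let $U_K$ consist of $K$ and of all
$l\in J\setminus K$ that are separated from $o$ by some vertex of $K$. By the previous
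paragraph, $U_K$ satisfies (1). Also, $o\notin U_K$.

We check (3). For $j\in K$, we have $J\setminus U_K\subseteq[o]_j$ by definition. Now let
$l\in U_K\setminus K$, and let $j\in K$ separate $l$ from $o$. By \eqref{eq:sub},
$[o]_j\subseteq[j]_l$, and so
\begin{equation}
\label{eq:nest}
(J\setminus U_K)\cup K\subseteq[j]_l .
\end{equation}
Finally, if $m\in J\setminus U_K$, then $m\notin[l]_j$, so \eqref{eq:sub} gives
$l\in[j]_m$. Thus all of $U_K$ lies in the block of $m$ that contains $K$.

If $L\ne K$ is a component inside $U_K$, then \eqref{eq:nest} shows that
$U_L\subseteq U_K\setminus K$. Order the components by the size of $U_K$. The values of the
indicator functions on the components not containing $o$ then form a unitriangular
matrix. These functions vanish at $o$, so (2) follows.
\end{proof}

\subsection{Linear forms on $\fB_\bd$}
Let $\phi_j\colon S_\bd\to\Z$, for $j\in J$, be linear forms such that $\phi_k-\phi_j$
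vanishes on $(I_{jk})_\bd$ for all $j\ne k$. By Lemma \ref{lem:symbols}, the rule
$\sy{f}{jk}\mapsto\phi_k(f)-\phi_j(f)$ defines a linear form on $\fB_\bd$.

For a family $p=(p_j)_{j\in J}$ with $p_j\in\Hom(\fa_j,\Z)$, let $\ev_p\colon S_\bd\to\Z$ be
evaluation at $p$. By Lemma \ref{lem:resonant}, it vanishes on $(I_{jk})_\bd$ when
$(p_j,p_k)$ is resonant. For distinct blocks $B,C$ of $j$, let $u_j^{B,C}$ take $x_j^B$ to
$1$, take $x_j^C$ to $-1$, and take the other variables to $0$.

\begin{prop}
\label{prop:lower}
The rank of $\fB_\bd$ is at least $\kappa(J)c(J)+2\tau(J)+s(\bd)$.
\end{prop}

\begin{proof}
We construct three families of linear forms.

\smallskip
\emph{First family.} Let $B$ be a full outer block, and let $U$ be one of the sets from
Lemma \ref{lem:cuts}. For $j\in J$, let $D_j$ be the block given by part (3) of that
lemma, and put $p_j=u_j^{B,D_j}$. The pair $(p_j,p_k)$ is resonant for $j\in U$ and
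$k\notin U$. So we may take $\phi_j=\lambda(j)\ev_p$, where $\lambda$ is the indicator
function of $U$. The resulting form takes $\sy{\xi_B}{jk}$ to $\lambda(k)-\lambda(j)$, and
it vanishes on $E_{B'}$ for $B'\ne B$. We get $\kappa(J)c(J)$ forms whose restrictions to
$E$ are independent.

\smallskip
\emph{Second family.} Suppose $J$ is a $3$-fan. For $j\in J_a$, put $p_j=u_j^{B_b,B_c}$,
where $\{a,b,c\}=\{1,2,3\}$ and $b<c$. The pair $(p_j,p_k)$ is resonant when $j$ and $k$
lie in different parts. Take $\phi_j=\lambda(j)\ev_p$, where $\lambda$ is the indicator
function of $J_1$ or of $J_2$. We get two independent forms that vanish on $E$.

\smallskip
\emph{Third family.} Let $\sigma=(\{j,k\},\{B,C\})$ be an active frame. For
$l\in J\cap C$, put $p_l=u_l^{B,[j]_l}$, and for $l\in J\cap B$, put $p_l=u_l^{C,[j]_l}$.
Recall that $[j]_l=[k]_l$ for all these $l$. Write $\ev(y,z)$ for $\ev_p$ with $p_j=y$ and
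$p_k=z$. This is bilinear in $y$ and $z$, because $d_j=d_k=1$. Put
\[
y=u_j^{B,[k]_j},\qquad y'=u_j^{C,[k]_j},\qquad z=u_k^{B,[j]_k},\qquad z'=u_k^{C,[j]_k},
\]
and define
\[
\phi_j=\ev(y'-y,\,z'),\qquad \phi_k=-\ev(y,\,z'-z),\qquad \phi_l=0\ \text{ for $l\ne j,k$}.
\]
We have $y'-y=u_j^{C,B}$ and $z'-z=u_k^{C,B}$, and each of these forms a resonant pair
with every $p_l$. So $\phi_j$ vanishes on $(I_{jl})_\bd$, and $\phi_k$ vanishes on
$(I_{kl})_\bd$. Moreover,
\[
\phi_k-\phi_j=\ev(y,z)-\ev(y',z')
\]
vanishes on $(I_{jk})_\bd$. We obtain a linear form $\psi_\sigma$ on $\fB_\bd$.

\smallskip
To prove independence, consider the elements
\[
t_\sigma=\prod_{l\in J\cap C}(x_l^B)^{d_l}\prod_{l\in J\cap B}(x_l^C)^{d_l}\cdot r^B_{jk}.
\]
By Lemma \ref{lem:rules}\eqref{r3}, interchanging $B$ and $C$ only changes the sign of
$t_\sigma$. We have $\psi_\sigma(t_\sigma)=1$. The forms of the first two families vanish
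on $t_\sigma$, since $\lambda(j)=\lambda(k)$. For the first family this holds because $jk$
is an edge of $\Gamma_J^*$, and for the second by Lemma \ref{lem:fan}(2).

It remains to see that $\psi_{\sigma'}(t_\sigma)=0$ for every other active frame
$\sigma'=(\{j',k'\},\{B',C'\})$. This is clear if $\{j',k'\}$ and $\{j,k\}$ are disjoint.
If the two pairs are equal, we may assume that $B\notin\{B',C'\}$, and then the factor
$x_j^B$ evaluates to zero. The last case, $j=j'$ and $k\ne k'$, does not occur. Indeed,
$k\in N_{\sigma'}$ would lie in a common block of $j$ and $k'$. Then $k'$ would separate
$k$ from $j$, contrary to $k'\in N_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Part (2) is Proposition \ref{prop:four}. For a $p$-fan with $p\ge4$, part (3) follows from
Proposition \ref{prop:vanish} and Lemma \ref{lem:fan}. An abelian group with $m$ generators
and rank at least $m$ is free of rank $m$. So the other cases of part (3) follow from
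Propositions \ref{prop:upper} and \ref{prop:lower}.

For part (1), we must show that the rank is at least $2\kappa(J)+2$. By Lemma
\ref{lem:three} and the second family of forms, $\fB_\bd/E$ has rank $2$. Let $B$ be a full
outer block, and let $M_B=\fB_\bd/\sum_{B'\ne B}E_{B'}$. In this quotient each $\fa_j$ has
rank $2$, and each $I_{jk}$ has two generators. By Lemma \ref{lem:symbols}, $M_B$ has a
presentation with $2\cdot8=16$ generators and $3\cdot2\cdot2=12$ relations, so its rank is
at least $4$. Hence the image of $E_B$ in $M_B$ has rank at least $2$. It follows that $E$
has rank at least $2\kappa(J)$.
\end{proof}

\begin{corollary}
\label{cor:main}
The map $\eta\colon\fB\to\gr_{\ge2}(G/G'')$ is an isomorphism, and the Chen groups of $G$
are as stated in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:fine}, torsion occurs only in squarefree degrees, so Proposition
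\ref{prop:compare} applies. We now sum over all $\bd$ with $|\bd|=q$. There are
$\binom{q-1}{|J|-1}$ such degrees with support $J$. No frame is active when $q=2$. For
$q\ge3$, a frame $\sigma$ is active in $\binom{\nu(\sigma)+q-3}{q-2}$ degrees, one for each
monomial of degree $q-2$ in $\nu(\sigma)$ letters. In cases (1) and (2) of Theorem
\ref{thm:fine}, we have $c(J)=s(\bd)=0$ by Lemma \ref{lem:fan}. There the rank exceeds the
expression in case (3) by $2\kappa(J)$ and by $3$, respectively, which gives
$\varepsilon_3$ and $\varepsilon_4$.
\end{proof}

\subsection{The McCool groups}
We use the graph of Example \ref{ex:preorder}, in which no two vertices of $N$ are
adjacent.

\begin{corollary}
\label{cor:poset}
Let $\preceq$ be a partial order on $\{1,\dots,n\}$. The Chen groups of $P\Sigma_\preceq$
are free abelian, and for $q\ge3$,
\[
\theta_q(P\Sigma_\preceq)=\sum_J\kappa(J)c(J)\binom{q-1}{|J|-1}
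+\#\{(\{j,k\},i,i')\mid j\ne k,\ \ j,k\prec i\prec i'\}.
\]
Here $\kappa(J)$ is the number of strict upper bounds of $J$, and two elements are joined
in $\Gamma_J^*$ when they have a common strict upper bound in $J$. In particular,
\[
\theta_q(P\Sigma_n^+)=\binom{n+q-1}{q+1}-\binom n2+\binom n4 .
\]
\end{corollary}

\begin{proof}
The common blocks of $j\ne k$ are the singletons $\{i\}$ with $i\succ j,k$. Two vertices in
different parts of a fan would each lie above the other, so there are no fans. The frame
$(\{j,k\},\{\{i\},\{i'\}\})$ has $\nu=1$ if $i$ and $i'$ are comparable, and $\nu=0$
otherwise. This gives the first formula.

For the total order, $c(J)=1$ and $\kappa(J)=n-\max J$. The sum of $\kappa(J)$ over all $J$
with $|J|=m$ is $\binom n{m+1}$. By Vandermonde's identity,
$\sum_{m\ge2}\binom n{m+1}\binom{q-1}{m-1}=\binom{n+q-1}{q+1}-\binom n2$.
\end{proof}

\begin{corollary}
\label{cor:full}
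For $q\ge2$, we have
\[
\theta_q(P\Sigma_n)=(q-1)\binom n2+(q^2-1)\binom n3+
\begin{cases}
2(n-2)\binom n3&\text{if $q=3$,}\\[2pt]
3\binom n4&\text{if $q=4$,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
The torsion subgroup of $\gr(P\Sigma_n/P\Sigma_n'')$ is $(\Z/2)^{\binom n4}$, and it lies
in degree $4$.
\end{corollary}

\begin{proof}
The blocks of $j$ are the singletons in $\{0,\dots,n\}\setminus\{j\}$. So
$\kappa(J)=n+1-|J|$, and $c(J)=1$ for $|J|=2$. Every $J$ with $|J|\ge3$ is a $|J|$-fan.
Each vertex of $N$ separates any two others, so $\nu(\sigma)=0$ for all frames. The first
sum in \eqref{eq:main} is
\[
(n-1)\binom n2(q-1)+2\binom n3\binom{q-1}2=(q-1)\binom n2+(q^2-1)\binom n3,
\]
because $(n-1)\binom n2=\binom n2+3\binom n3$. Finally, $\varphi=\binom n4$.
\end{proof}

\section{Resonance varieties and resonance schemes}
\label{sec:res}

We first compute the degree-one jump loci of $G(\Gamma,N)$ in all depths. We then
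determine the higher depth resonance schemes of $P\Sigma_n^+$.

\subsection{Jump loci in all depths}
Let $\chi$ be a nontrivial homomorphism from $G$ to $\kk$ or to $\kk^*$. Let $h(\chi)$ be
the dimension of $H^1(H^*(G;\kk),\chi\cup\,)$ in the first case, and of $H^1(G;\kk_\chi)$ in
the second. Let $J$ be the set of $j\in N$ for which the restriction $\chi_j$ to $\fa_j$
is nontrivial. Let $\Gamma_\chi$ be the graph on $J$ in which $j$ and $k$ are joined
unless $(\chi_j,\chi_k)$ is resonant.

\begin{theorem}
\label{thm:jump}
We have $h(\chi)=b_0(\Gamma_\chi)-1+|J^+|$. Here $J^+$ is the set of $k\in N\setminus J$
for which there is a nonzero $b_k\in\Hom(\fa_k,\kk)$ such that $(\chi_j,b_k)$ is resonant
for all $j\in J$.
\end{theorem}

\begin{proof}
Put $\hat\chi=\chi$ in the additive case, and $\hat\chi=\chi-1$ in the multiplicative case.
After choosing bases of the $\fa_j$, Proposition \ref{prop:pres} presents $G$ by relators
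of the form $[v,w]$. In the multiplicative case, the $1$-cocycles are the crossed
homomorphisms $b$ on the free group that vanish on the relators. In the additive case,
they are the homomorphisms $b$ for which $\chi\cup b$ vanishes on $H_2(G;\Z)$, a group
generated by the classes of the relators. In both cases, the condition imposed by $[v,w]$
is
\[
\hat\chi(v)b(w)=\hat\chi(w)b(v).
\]

The relators inside $\fa_j$ say that $b=\lambda_j\hat\chi$ on $\fa_j$, for some
$\lambda_j\in\kk$, if $j\in J$. For $k\notin J$, the restriction of $b$ to $\fa_k$ is a
homomorphism $b_k$. A commuting pair $(x,y)\in\fa_j\times\fa_k$ imposes
$(\lambda_j-\lambda_k)\hat\chi(x)\hat\chi(y)=0$ if $j,k\in J$. It imposes
$\hat\chi(x)b_k(y)=0$ if $j\in J$ and $k\notin J$, and nothing if $j,k\notin J$.

By Lemma \ref{lem:resonant}, these conditions say that $\lambda$ is constant on the
components of $\Gamma_\chi$, and that each nonzero $b_k$ is resonant with all the $\chi_j$.
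Such a $b_k$ is unique up to a scalar, since $\chi_j$ determines the common block. The
coboundaries form a line, and the formula follows.
\end{proof}

Now let $G=P\Sigma_n^+$. For $2\le j<i\le n$, let $T_{ij}$ be the set of homomorphisms that
are trivial on $\alpha_{il}\alpha_{jl}$ for all $l<j$, and on all generators other than
$\alpha_{ij}$ and the $\alpha_{il},\alpha_{jl}$ with $l<j$. Let $T'_{ij}\subset T_{ij}$
consist of those that are trivial on all generators other than $\alpha_{ij}$. In the
additive case, $T'_{ij}=L'_{ij}$, and the $T_{ij}$ are the components of
$\cR_1(P\Sigma_n^+)$ found in \cite{SW}.

\begin{corollary}
\label{cor:upperjump}
Let $\chi$ be a nontrivial homomorphism from $P\Sigma_n^+$ to $\kk$ or $\kk^*$. Then
$h(\chi)=j-1$ if $\chi\in T'_{ij}$, and $h(\chi)=1$ if $\chi\in T_{ij}\setminus T'_{ij}$.
In all other cases, $h(\chi)=0$. Hence, away from the trivial homomorphism, both $\cR_d$
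and $\cV_d$ are the union of the $T_{ij}$ for $d=1$, and the union of the $T'_{ij}$ with
$j>d$ for $d\ge2$.
\end{corollary}

\begin{proof}
Say that a nontrivial homomorphism on $\fa_j$ has \emph{upper type} $i$ if it is trivial on
$\alpha_{sj}$ for $s\ne i$. Say that a nontrivial homomorphism on $\fa_l$ has \emph{lower
type} $(i,j)$, where $i>j>l$, if it is trivial on $\alpha_{il}\alpha_{jl}$ and on
$\alpha_{sl}$ for $s\ne i,j$. A homomorphism has at most one type. For $l<j$, the pair
$(p_l,p_j)$ is resonant exactly when, for some $i$, the types of $p_l$ and $p_j$ are
$(i,j)$ and $i$. In particular, the smaller index of a resonant pair has no other partner.

If $h(\chi)>0$, then the resonant pairs contain a spanning complete bipartite graph on $J$,
or on $J\cup\{k\}$ for some $k\in J^+$. By the above, this graph is a star centered at its
largest index $j$, and $\chi\in T_{ij}$ for some $i$.

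Conversely, let $\chi\in T_{ij}$. If $J=\{j\}$, then $J^+=\{1,\dots,j-1\}$. If $j\in J$ and
$|J|\ge2$, then $\Gamma_\chi$ has two components and $J^+$ is empty. If $j\notin J$, then
$\Gamma_\chi$ is connected and $J^+=\{j\}$. Now apply Theorem \ref{thm:jump}.
\end{proof}

\subsection{The higher depth resonance schemes of $P\Sigma_n^+$}
Let $\kk$ be algebraically closed, of characteristic different from $2$, and put
$\fB_n=\fB\otimes\kk$ for $G=P\Sigma_n^+$. Write $x_{ij}=x_j^{\{i\}}$ for $i>j$. Then
$\fB_n$ is a module over $\kk[x_{ij}]$, minimally generated by the $\binom n3$ elements
$r_{ijk}=[x_{ij},x_{ik}]$ with $i>j>k$.

We need the following relations, which are equivalent to ones in \cite[\S3.3]{SW}:
\begin{align}
x_{st}r_{ijk}&=0 &&\text{if $s\notin\{i,j,k\}$ and $t\ne i$,}\label{eq:A1}\\
x_{jt}r_{ijk}&=-x_{ik}r_{ijt} &&\text{for $t<j$,}\label{eq:A2}\\
x_{kt}r_{ijk}&=x_{ij}r_{ikt} &&\text{for $t<k$,}\label{eq:A3}\\
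x_{si}r_{ijk}&=-x_{si}r_{sjk} &&\text{for $s>i$,}\label{eq:A4}\\
x_{it}r_{ijk}&=x_{ij}r_{itk}-x_{ik}r_{itj} &&\text{for $j<t<i$.}\label{eq:A5}
\end{align}
The first three follow from \eqref{eq:bracket} and the Leibniz rule. The fourth is Lemma
\ref{lem:rules}\eqref{r3}, and the fifth is the Jacobi identity.

\begin{lemma}
\label{lem:wedge}
If $(s,t)\ne(i,j)$, then $x_{st}\,r_{ijk}\wedge r'=0$ in $\bigwedge^2\fB_n$, for every
generator $r'=r_{i'j'k'}$.
\end{lemma}

\begin{proof}
By \eqref{eq:A1}--\eqref{eq:A5}, the element $x_{st}r_{ijk}$ is a linear combination of
elements $x_{ad}r_{abc}$ with $c,d<b$. So it suffices to show that
\[
w=x_{il}\,r_{ijk}\wedge r'
\]
vanishes whenever $k,l<j$. By \eqref{eq:A2}, we also have $w=-x_{jk}\,r_{ijl}\wedge r'$.
Hence $w=0$ if $r'$ is killed by $x_{il}$ or by $x_{jk}$. By \eqref{eq:A1}, this leaves
only the cases $k=l=i'$ and $\{i,j\}\subset\{i',j',k'\}$.

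If $k=l=i'$, then \eqref{eq:A4} gives $w=-x_{ik}\,r_{ijk}\wedge r_{ij'k'}$. This is zero by
the previous paragraph, since $j',k'<j$.

If $r'=r_{mij}$ or $r'=r_{imj}$, then \eqref{eq:A2} shows that $x_{il}r'$ is a multiple of
$x_{mj}$. This variable kills $r_{ijk}$, by \eqref{eq:A1}, and so $w=0$.

Finally, let $r'=r_{ijm}$, and write $w=w(l,k,m)$. Applying \eqref{eq:A2} twice gives
\[
w(l,k,m)=-r_{ijl}\wedge x_{jk}r_{ijm}=x_{im}\,r_{ijl}\wedge r_{ijk}=w(m,l,k).
\]
Since $w$ is alternating in its last two arguments, it is alternating in all three. We may
thus assume that $l,k,m$ are distinct and that $l<k$. By \eqref{eq:A5} and \eqref{eq:A3},
\[
2w(k,l,m)=(x_{ik}r_{ijl}-x_{il}r_{ijk})\wedge r_{ijm}
=x_{ij}\,r_{ikl}\wedge r_{ijm}=x_{kl}\,r_{ijk}\wedge r_{ijm}.
\]
The last expression is zero, because $x_{kl}r_{ijm}=0$ by \eqref{eq:A1}.
\end{proof}

\begin{theorem}
\label{thm:reduced}
For $2\le d\le\binom n3$, the ideal $\Ann\big(\bigwedge^d\fB_n\big)$ is generated by the
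variables $x_{st}$ with $t\le d$ and by the products of two distinct variables. It is the
radical ideal of $\{0\}\cup\bigcup_{d<j<i\le n}L'_{ij}$. For $d>\binom n3$, the module
$\bigwedge^d\fB_n$ is zero.
\end{theorem}

\begin{proof}
The last claim holds because $\fB_n$ has $\binom n3$ generators. Let $2\le d\le\binom n3$,
and let $Q$ be the ideal with the stated generators. It is the ideal of the stated union of
coordinate lines.

By Lemma \ref{lem:wedge}, the variable $x_{st}$ kills a wedge of $d$ generators unless each
of them has the form $r_{stk}$. There are only $t-1$ such generators, and they determine
$(s,t)$. Hence $Q$ annihilates $\bigwedge^d\fB_n$.

For the reverse inclusion, we show that the support of $\bigwedge^d\fB_n$ contains the zero
set of $Q$. It contains the origin, since $d\le\binom n3$. Let $0\ne a\in L'_{ij}$, with
$j>d$, and let $\kk_a$ be the residue field at $a$. Each class $b$ with $a\cup b=0$ gives a
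Lie homomorphism $\fh\to\kk_a\rtimes\kk$, $x\mapsto(b(x),a(x))$. This restricts to a module
map
\[
\fB_n\to\kk_a,\qquad [x,y]\mapsto a(x)b(y)-a(y)b(x),
\]
which is zero only if $b\in\kk a$. By Corollary \ref{cor:upperjump}, the fiber of $\fB_n$
at $a$ has dimension at least $j-1\ge d$. So $a$ lies in the support of $\bigwedge^d\fB_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFRS25}
M.~Aprodu, G.~Farkas, C.~Raicu, and A.~I.~Suciu,
\emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem{AFRS26}
M.~Aprodu, G.~Farkas, C.~Raicu, and A.~I.~Suciu,
\emph{Suciu's Conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem{BP}
B.~Berceanu and S.~Papadima,
\emph{Universal representations of braid and braid-permutation groups},
J. Knot Theory Ramifications \textbf{18} (2009), 999--1019.

\bibitem{Chen}
K.-T.~Chen, \emph{Integration in free groups},
Ann. of Math. \textbf{54} (1951), 147--162.

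\bibitem{Cohen}
D.~C.~Cohen, \emph{Resonance of basis-conjugating automorphism groups},
Proc. Amer. Math. Soc. \textbf{137} (2009), 2835--2841.

\bibitem{CSc}
D.~C.~Cohen and H.~K.~Schenck, \emph{Chen ranks and resonance},
Adv. Math. \textbf{285} (2015), 1--27.

\bibitem{CS95}
D.~C.~Cohen and A.~I.~Suciu, \emph{The Chen groups of the pure braid group},
Contemp. Math. \textbf{181} (1995), 45--64.

\bibitem{DW18}
M.~B.~Day and R.~D.~Wade,
\emph{Subspace arrangements, BNS invariants, and pure symmetric outer automorphisms of
right-angled Artin groups}, Groups Geom. Dyn. \textbf{12} (2018), 173--206;
arXiv:1508.00622.

\bibitem{DW19}
M.~B.~Day and R.~D.~Wade,
\emph{Relative automorphism groups of right-angled Artin groups},
J. Topol. \textbf{12} (2019), 759--798.

\bibitem{KP}
N.~Koban and A.~Piggott,
\emph{The Bieri--Neumann--Strebel invariant of the pure symmetric automorphisms of a
right-angled Artin group}, Illinois J. Math. \textbf{58} (2014), 27--41.

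\bibitem{MM}
C.~Mart\'inez-P\'erez and L.~Mendon\c{c}a,
\emph{Pure symmetric automorphisms, extensions of RAAGs, and Koszulness},
arXiv:2510.13038.

\bibitem{McCool}
J.~McCool, \emph{On basis-conjugating automorphisms of free groups},
Canad. J. Math. \textbf{38} (1986), 1525--1529.

\bibitem{PS04}
S.~Papadima and A.~I.~Suciu, \emph{Chen Lie algebras},
Int. Math. Res. Not. (2004), no.~21, 1057--1086.

\bibitem{PS06}
S.~Papadima and A.~I.~Suciu,
\emph{Algebraic invariants for right-angled Artin groups},
Math. Ann. \textbf{334} (2006), 533--555.

\bibitem{Su01}
A.~I.~Suciu, \emph{Fundamental groups of line arrangements: enumerative aspects},
Contemp. Math. \textbf{276} (2001), 43--79.

\bibitem{SW}
A.~I.~Suciu and H.~Wang,
\emph{Chen ranks and resonance varieties of the upper McCool groups},
Adv. in Appl. Math. \textbf{110} (2019), 197--234; arXiv:1804.06006.

\bibitem{Toinet}
E.~Toinet,
\emph{A finitely presented subgroup of the automorphism group of a right-angled Artin
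group}, J. Group Theory \textbf{15} (2012), 811--822.

\end{thebibliography}

\end{document}
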